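# Volatility monotonicity of American prices in the Heston model by Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamberton and Terenzi proved that, in the Heston model, the American price of a bounded, smooth, convex payoff is nondecreasing in the initial variance, with or without the Feller condition. We give a one-page proof that uses no partial differential equations and no smoothness. Raising the initial variance amounts to multiplying the stock by an independent positive martingale, and Jensen's inequality does the rest. The argument also covers unbounded payoffs and perfect correlation. As a supplement, we give a short proof of their theorem on strict convexity of the put.

## 1. The theorem and previous work

Fix $r,\delta,\theta\ge0$, $\kappa,\sigma>0$ and $\rho\in[-1,1]$. The Heston model is

$$
\begin{aligned}
dS_t&=(r-\delta)S_t\,dt+S_t\sqrt{Y_t}\,dB_t, & S_0&=s>0,\\
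dY_t&=\kappa(\theta-Y_t)\,dt+\sigma\sqrt{Y_t}\,dW_t, & Y_0&=y\ge0.
\end{aligned}\tag{1}
$$

Here $B$ and $W$ are Brownian motions for a filtration satisfying the usual conditions, and $\langle B,W\rangle_t=\rho t$. A *solution from $(s,y)$* means a solution of (1) on any such filtered space. The Feller condition $2\kappa\theta\ge\sigma^2$ is never assumed.

The American price of a payoff $\varphi$ with remaining maturity $T$ is

$$
V(T,s,y)=\sup_{0\le\tau\le T}\mathbb E\big[e^{-r\tau}\varphi(S_\tau)\big],\tag{2}
$$

where $\tau$ runs over stopping times.

**Theorem 1.** *If $\varphi:(0,\infty)\to\mathbb R$ is bounded and convex, then $y\mapsto V(T,s,y)$ is nondecreasing on $[0,\infty)$ for all $T\ge0$ and $s>0$.*

This contains the main theorem of Lamberton and Terenzi [7, Theorem 3.1]. They take $|\rho|<1$ and assume that $\psi(x)=\varphi(e^x)$ is bounded, belongs to $C^2$ and to a weighted Sobolev space, and satisfies $\psi''-\psi'\ge0$. Since $\psi''(x)-\psi'(x)=e^{2x}\varphi''(e^x)$, their $\varphi$ is bounded and convex. Their value function is $u(t,x,y)=V(T-t,e^x,y)$.

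### Previous results

Touzi [13] treated the American put in uniformly elliptic stochastic volatility models, a class that excludes (1). Assing, Jacka and Ocejo [1] proved monotonicity by time change and coupling, extending a method of Hobson [3] for European options. Their class includes the Heston model under the Feller condition. Their time change needs strictly positive volatility.

To my knowledge, the only previous proof without the Feller condition is that of [7]. The 2026 papers [5, 6] on the exercise boundary both quote variance monotonicity from there. That proof has four stages:

1. Replace (1) by uniformly elliptic diffusions, and prove convergence of the paths and the prices.
2. Characterize each approximate price by a variational inequality, and penalize it.
3. Use parabolic regularity to differentiate the penalized equation. Then apply the comparison principle, once for convexity and once for the variance derivative.
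4. Pass to both limits.

The put requires a third approximation, of the payoff.

### What is new

The proof in Section 2 needs none of these stages, and no time change or comparison theorem for diffusions. Beyond well-posedness of (1) and the elementary Lemma 2, it uses Itô's product rule, Lévy's characterization of Brownian motion and Jensen's inequality. It applies directly to the put.

The ingredients are classical. Additivity of square-root diffusions is due to Shiga and Watanabe [12]. Its extension to affine processes, such as $(\log S,Y)$, is the infinite decomposability of Duffie, Filipović and Schachermayer [2, Theorem 2.15]. We verify the case we need by the usual computation for squared Bessel processes [11, Chapter XI, §1]. Comparing option prices by adding noise and applying Jensen's inequality goes back to Merton [8]. The new observation is that additivity supplies exactly such a noise, independent of the whole original model and hence of any exercise rule for it.

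Sections 3 and 4 contain further results and are not needed for Theorem 1.

## 2. Proof of Theorem 1

We use the standard well-posedness of (1) [4, Chapter IV]. By the Yamada–Watanabe theorem, the equation for $Y$ has a pathwise unique nonnegative strong solution, also when $\theta=0$. The process $S$ is then a stochastic exponential. Every solution $(S,Y)$ is strong Markov in its given filtration, with a transition semigroup $(Q_t)$ that depends only on the parameters.

The following routine fact is implicit in the notation (2). We include its proof.

**Lemma 2.** *For bounded continuous $\varphi$, the supremum in (2) is the same for every solution from $(s,y)$, whatever its filtration.*

*Proof.* Let $\Delta=T/n$, and define functions of $(s,y)$ by
$$v_0=\varphi,\qquad v_{k+1}=\max\{\varphi,\ e^{-r\Delta}Q_\Delta v_k\}.$$
By backward induction and the Markov property, the supremum over stopping times with values in $\{0,\Delta,\dots,T\}$ equals $v_n(s,y)$. This number does not depend on the solution.

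Put $G_t=e^{-rt}\varphi(S_t)$. Rounding a stopping time up to the grid changes its expected reward by at most $\mathbb E\sup|G_t-G_{t'}|$, the supremum being over $t,t'\in[0,T]$ with $|t-t'|\le\Delta$. This tends to $0$ by bounded convergence. So (2) is the limit of the grid values. ∎

Now fix $h\ge0$ and a solution $(S,Y)$ from $(s,y)$ on a space $(\Omega,\mathbb P)$.

**Step 1: extra variance is an independent factor.** On a second space $(\Omega',\mathbb P')$, take Brownian motions $B',W'$ with the same correlation $\rho$, and solve

$$
\begin{aligned}
dM_t&=M_t\sqrt{Z_t}\,dB'_t, & M_0&=1,\\
dZ_t&=-\kappa Z_t\,dt+\sigma\sqrt{Z_t}\,dW'_t, & Z_0&=h.
\end{aligned}\tag{3}
$$

This is (1) with $r=\delta=\theta=0$. Give $\Omega\times\Omega'$ the product measure and the augmented product filtration. All four Brownian motions remain Brownian, and brackets between primed and unprimed ones vanish. We claim that

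$$
(\hat S,\hat Y):=(SM,\ Y+Z)\quad\text{is a solution from }(s,y+h).
$$

Set $(\alpha,\beta)=\big(\sqrt{Y/\hat Y},\sqrt{Z/\hat Y}\big)$ where $\hat Y>0$, and $(\alpha,\beta)=(1,0)$ where $\hat Y=0$. In both cases
$$\alpha^2+\beta^2=1,\qquad \alpha\sqrt{\hat Y}=\sqrt Y,\qquad \beta\sqrt{\hat Y}=\sqrt Z.$$
The continuous local martingales
$$\hat B=\int_0^\cdot(\alpha\,dB+\beta\,dB'),\qquad \hat W=\int_0^\cdot(\alpha\,dW+\beta\,dW')$$
satisfy $\langle\hat B\rangle_t=\langle\hat W\rangle_t=t$ and $\langle\hat B,\hat W\rangle_t=\rho t$. By Lévy's characterization, they are Brownian motions with correlation $\rho$. Since $\langle S,M\rangle=0$,

$$
\begin{aligned}
d\hat S/\hat S&=(r-\delta)\,dt+\sqrt Y\,dB+\sqrt Z\,dB'
&&=(r-\delta)\,dt+\sqrt{\hat Y}\,d\hat B,\\
d\hat Y&=\kappa(\theta-Y-Z)\,dt+\sigma\big(\sqrt Y\,dW+\sqrt Z\,dW'\big)
&&=\kappa(\theta-\hat Y)\,dt+\sigma\sqrt{\hat Y}\,d\hat W.
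\end{aligned}
$$

This proves the claim.

**Step 2: Jensen's inequality.** The process $M$ is a positive local martingale, so $\mathbb E'M_t\le1$. A bounded convex function on $(0,\infty)$ is continuous and nonincreasing. Hence, for all $x>0$ and $t\ge0$,

$$
\mathbb E'\varphi(xM_t)\ \ge\ \varphi(x\,\mathbb E'M_t)\ \ge\ \varphi(x).\tag{4}
$$

Let $\tau\le T$ be any stopping time on $\Omega$. It is also a stopping time on the product space, and it does not depend on $\omega'$. Apply Step 1 and Lemma 2, then Fubini's theorem and (4) with $t=\tau(\omega)$ and $x=S_\tau(\omega)$:

$$
V(T,s,y+h)\ \ge\ \mathbb E\Big[e^{-r\tau}\,\mathbb E'\varphi(S_\tau M_\tau)\Big]\ \ge\ \mathbb E\big[e^{-r\tau}\varphi(S_\tau)\big].\tag{5}
$$

Taking the supremum over $\tau$ proves Theorem 1. ∎

## 3. Unbounded payoffs and the long-run variance

The same proof covers calls and straddles, and also compares different values of $\theta$.

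**Theorem 3.** *Let $\varphi:(0,\infty)\to\mathbb R$ be convex and bounded below. Then $V(T,s,y)\in(-\infty,\infty]$ is nondecreasing in $y$ and in $\theta$.*

*Proof.* Lemma 2 extends to $\varphi$ by applying it to $\min(\varphi,n)$ and using monotone convergence.

Fix $\eta\ge0$ and give $Z$ the drift $\kappa(\eta-Z)$ in (3). Step 1 then produces a solution from $(s,y+h)$ with long-run variance $\theta+\eta$. If $\mathbb E'M_t=1$, then (4) holds for every convex $\varphi$, and (5) finishes the proof.

To check this equality, put $c=\rho\sigma-\kappa$ and $N_u=e^{-cu}M_uZ_u\ge0$. The product rule gives
$$N_u=h+\kappa\eta\int_0^u e^{-cv}M_v\,dv+\text{a local martingale starting at }0.$$
For $n>h$, let $T_n=\inf\{u:Z_u\ge n\}$. Localization, Fatou's lemma and $\mathbb E'M_v\le1$ give
$$n e^{-|c|t}\,\mathbb E'[M_{T_n};\,T_n\le t]\ \le\ \mathbb E'N_{t\wedge T_n}\ \le\ h+\kappa\eta\, t\,e^{|c|t}.$$
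Since $Z\le n$ up to $T_n$, Novikov's criterion gives $\mathbb E'M_{t\wedge T_n}=1$. Therefore, as $n\to\infty$,
$$1\ \ge\ \mathbb E'M_t\ \ge\ \mathbb E'[M_t;\,T_n>t]\ =\ 1-\mathbb E'[M_{T_n};\,T_n\le t]\ \longrightarrow\ 1.\qquad∎$$

## 4. Strict inequalities for the put

In this section $\varphi(s)=(K-s)^+$ with $K>0$. As in [7], we assume $\theta>0$ and $|\rho|<1$.

**Theorem 4.** *Fix $T>0$ and $y\ge0$. The continuation set $I=\{s>0:V(T,s,y)>\varphi(s)\}$ is an open half-line, and:*

1. *$V(T,\cdot,y)$ is strictly convex on $I$;*
2. *$V(T,s,y+h)>V(T,s,y)$ for all $s\in I$ and $h>0$.*

Part 1 is [7, Theorem 4.9]. As in that paper, we show that the stock can avoid exercise and finish near the strike. The proof there confines $Y$ to a narrow tube, using the support theorem for diffusions, and relies on monotonicity and one-sided continuity of the exercise boundary. We let the variance path be arbitrary, which makes these tools unnecessary.

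We use one general result on optimal stopping [10, §2.2]. Consider a finite-horizon problem for a continuous strong Markov process, with bounded continuous reward and continuous value function. Then it is optimal to stop the first time the value equals the reward.

*Proof.* **(a) Continuity of $V$.** The put is $K$-Lipschitz in $\log s$, and $S$ is proportional to $s$. Hence $V$ is $K$-Lipschitz in $\log s$.

On the product space of Section 2, both $(S,Y)$ and $(\hat S,\hat Y)$ are solutions in the same filtration. The process $Z$ in (3) is a nonnegative supermartingale, so $\mathbb E'Z_t\le h$. Lemma 2 and the Itô isometry, applied on that space, give
$$|V(T,s,y+h)-V(T,s,y)|\le K\sup_{\tau\le T}\mathbb E\,\mathbb E'|\log M_\tau|\le K\big(hT/2+\sqrt{hT}\big).$$
Finally, for $T_1\le T_2$,
$$0\le V(T_2,s,y)-V(T_1,s,y)\le\mathbb E\sup_{T_1\le t\le T_2}|G_t-G_{T_1}|,$$
which gives continuity in maturity by bounded convergence. The first two estimates are locally uniform, so $V$ is jointly continuous. Thus
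$$\tau^*=\inf\{t\in[0,T]:V(T-t,S_t,Y_t)=\varphi(S_t)\}$$
is optimal.

**(b) Conditional full support.** Let $\mathcal P_s$ be the set of positive continuous paths on $[0,T]$ starting at $s$, with the uniform topology. Almost surely, the conditional law of $S$ given $W$ charges every nonempty open subset of $\mathcal P_s$. This type of fact is well known (compare [9]), and here is the proof.

Write $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$ with $W^\perp$ independent of $W$. Given $W$, the path $Y$ is fixed. The process $\log S$ is then, in law, a fixed continuous function plus a Brownian motion run with the clock
$$A_t=(1-\rho^2)\int_0^tY_u\,du.$$
This clock is almost surely strictly increasing. Indeed, if $Y$ vanished on an interval, its equation would force $\kappa\theta=0$. The assertion follows because Wiener measure charges every nonempty open set of continuous paths starting at $0$.

In particular $\mathbb P(S_T<K)>0$. So $V>0$ at every positive maturity and every initial state.

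**(c) Reaching maturity near the strike.** For $t\in[0,T]$, define
$$R(t,x,z)=V(T-t,x,z)-(K-x).$$
This function is continuous, is convex in $x$, and satisfies $0\le R\le x$. It is therefore nondecreasing in $x$. It is positive when $x>K$, and $R(T,x,z)=(x-K)^+$.

For $t<T$, positivity of $V$ shows that $R(t,x,z)>0$ exactly when $V(T-t,x,z)>\varphi(x)$. In particular, $I$ is an open half-line. We claim that, for $s\in I$ and every $L>K$,

$$
\mathbb P(\tau^*=T,\ K<S_T<L)>0.\tag{6}
$$

Given $W$, consider the set
$$U=\{f\in\mathcal P_s:\ R(t,f(t),Y_t)>0\text{ for all }t\in[0,T],\ \ f(T)<L\}.$$
It is open, by continuity of $R$ and compactness of $[0,T]$.

It is also nonempty. Since $R(0,s,y)>0$, there is $t_0\in(0,T)$ with $R(t,s,Y_t)>0$ on $[0,t_0]$. Let $f$ be piecewise linear, with values $s$, $\max(s,L)$ and $(K+L)/2$ at times $0$, $t_0$ and $T$. Then $f\ge s$ on $[0,t_0]$ and $f>K$ on $[t_0,T]$, so $f\in U$.

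By (b), the event $\{S\in U\}$ has positive probability. On it, $\tau^*=T$ and $K<S_T<L$. This proves (6).

**(d) Strict convexity.** Let $s_1<s_2$ lie in $I$, and let $s=\lambda s_1+(1-\lambda)s_2$ with $0<\lambda<1$. Take $S$ and $\tau^*$ for the initial state $(s,y)$. Convexity gives
$$\varphi(S_{\tau^*})\le\lambda\,\varphi\Big(\frac{s_1}{s}S_{\tau^*}\Big)+(1-\lambda)\,\varphi\Big(\frac{s_2}{s}S_{\tau^*}\Big).$$
When $K<S_{\tau^*}<Ks/s_1$, the left side is zero and the right side is positive. By (6), this event has positive probability. Since $(s_iS/s,Y)$ is a solution from $(s_i,y)$, discounting and taking expectations yields
$$V(T,s,y)<\lambda V(T,s_1,y)+(1-\lambda)V(T,s_2,y).$$

**(e) Strict monotonicity.** For $h>0$ we have $\mathbb E'\log M_T=-\frac12\mathbb E'\int_0^TZ_t\,dt<0$. So $\mathbb P'(M_T<m)>0$ for some $m\in(0,1)$. For $K<x<K/m$, it follows that
$$\mathbb E'\varphi(xM_T)>0=\varphi(x).$$
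Take $\tau=\tau^*$ in (5). By (6) with $L=K/m$, the second inequality in (5) is strict, and its right side equals $V(T,s,y)$. ∎

## References

1. S. Assing, S. Jacka and A. Ocejo, Monotonicity of the value function for a two-dimensional optimal stopping problem, *Ann. Appl. Probab.* 24 (2014), 1554–1584.
2. D. Duffie, D. Filipović and W. Schachermayer, Affine processes and applications in finance, *Ann. Appl. Probab.* 13 (2003), 984–1053.
3. D. Hobson, Comparison results for stochastic volatility models via coupling, *Finance Stoch.* 14 (2010), 129–152.
4. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
5. J. Jeon, T. Kim and J. Oh, Interior smoothness and zero-variance geometry for finite-maturity Heston American puts, arXiv:2610.20000 (2026).
6. T. Kim, J. Jeon and J. Oh, Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put, arXiv:2610.29253 (2026).
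7. D. Lamberton and G. Terenzi, Properties of the American price function in the Heston-type models, arXiv:1904.01653 (2019).
8. R. C. Merton, Theory of rational option pricing, *Bell J. Econ. Manag. Sci.* 4 (1973), 141–183.
9. M. S. Pakkanen, Stochastic integrals and conditional full support, *J. Appl. Probab.* 47 (2010), 650–667.
10. G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.
11. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
12. T. Shiga and S. Watanabe, Bessel diffusions as a one-parameter family of diffusion processes, *Z. Wahrsch. Verw. Gebiete* 27 (1973), 37–46.
13. N. Touzi, American options exercise boundary when the volatility changes randomly, *Appl. Math. Optim.* 39 (1999), 411–422.
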